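# Reflection Positivity, the Color Hyperfine Interaction, and the ${}^1P_1$ State of Heavy Quarkonia

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-spin and tensor potentials of a heavy quark and antiquark are shown to satisfy $-2V_T\le V_{SS}\le V_T$ at nonzero separation. This relation follows from reflection positivity of lattice QCD and holds at every coupling. To first order in the spin-dependent potentials, it bounds the singlet-triplet splitting of every multiplet with $l\ge1$ in terms of the triplet masses. To all orders in these potentials, it gives $M({}^1P_1)+M({}^3P_0)\le2M({}^3P_1)$ and an upper bound on the hyperfine matrix element in terms of observed masses. It also prevents a vector-exchange potential from rising faster than a logarithm. The scalar-vector linear confinement that has been used to explain the ${}^1P_1$ mass of charmonium is therefore incompatible with QCD.

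## I. INTRODUCTION

The splitting $\Delta M_P$ between the center of gravity of the ${}^3P_J$ states and the ${}^1P_1$ state of charmonium was analyzed in 1993 by Gupta, Johnson, Repko, and Suchyta [1]. Following Lichtenberg and Potting [2], they did not treat the spin-dependent forces as perturbations, and found that the spin-orbit and tensor terms then contribute to $\Delta M_P$ on the same scale as the spin-spin term. Scalar confinement gave $-5.8$ MeV. The value $-0.9$ MeV measured at that time was reproduced when a fraction $B\simeq\frac14$ of the linear potential was assigned to vector exchange, and a mixture of this kind was retained in later fits [3].

The experimental value is now $-0.08\pm0.13$ MeV [4,5]. At weak coupling, the splitting has been calculated with resummed logarithms by Peset, Pineda, and Segovia [6], and through order $m\alpha_s^6$ by Escario, Maier, Peset, and Pineda [5]. Beyond weak coupling, the spin-dependent potentials are given by Wilson loops with field insertions [7,8]. These have been evaluated numerically on the lattice [9–11] and, at large distances, in an effective string theory [12].

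Much less is known exactly. Seiler [13] and Bachas [14] used reflection positivity [15] to show that the static potential rises at most linearly and is concave, and Dorn and Pershin [16] extended the argument to loops coupled to scalar fields. Poincaré invariance constrains the spin-orbit and velocity-dependent potentials [17], but these relations do not involve the spin-spin or tensor potential. Stubbe and Martin [18] bounded the ${}^1P_1$ mass, but they had to assume properties of the vector and scalar potentials. We know of no exact constraint that QCD itself has been shown to place on the color hyperfine interaction.

We shall obtain such a constraint by applying the reflection of Refs. [13,14] to loops that carry chromomagnetic insertions. We then derive its consequences for the spectrum, both in first order and in the nonperturbative treatment called for in Ref. [1]. No form is assumed for any of the potentials.

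## II. SPIN-SPIN AND TENSOR POTENTIALS

For a quark and an antiquark of mass $m$, we consider the Hamiltonian

$$H=K+V_{LS}(r)\,\mathbf L\cdot\mathbf S+V_{SS}(r)\,\mathbf S_1\cdot\mathbf S_2+\tfrac14V_T(r)\,S_T ,\tag{1}$$

where $S_T=3\,\boldsymbol\sigma_1\cdot\hat{\mathbf r}\;\boldsymbol\sigma_2\cdot\hat{\mathbf r}-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$. The rotationally invariant operator $K$ contains the kinetic energy, relativistic or not, and all spin-independent interactions. With $\mathbf r$ along the $z$ axis, the last two terms become

$$V_\parallel\,S_{1z}S_{2z}+V_\perp\,(S_{1x}S_{2x}+S_{1y}S_{2y}),\tag{2}$$

where

$$V_\parallel=V_{SS}+2V_T,\qquad V_\perp=V_{SS}-V_T .\tag{3}$$

In QCD, at order $1/m^2$ and for $r>0$, these potentials are given by [7,8]

$$V_\parallel=\frac{c_F^2}{m^2}\int_{-\infty}^{\infty}dt\;C_z(t),\qquad V_\perp=\frac{c_F^2}{m^2}\int_{-\infty}^{\infty}dt\;C_x(t),\tag{4}$$

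with

$$C_j(t)=\langle\!\langle B_j(\mathbf r_1,t)\,B_j(\mathbf r_2,0)\rangle\!\rangle .$$

Here $t$ is Euclidean time, $B_j$ is the chromomagnetic field multiplied by the gauge coupling, and $c_F$ is the matching coefficient of the chromomagnetic moment. The double bracket denotes insertion into a static Wilson loop, or a pair of Polyakov lines, divided by the value without insertions and taken in the limit of infinite time extent. Equation (4) is Eq. (1.4) of Ref. [10], whose potentials are $V_3=3m^2V_T/c_F^2$ and $V_4=3m^2V_{SS}/c_F^2$.

Our main result is the following.

*Let the gauge field have the Wilson lattice action at any coupling, either without light quarks or with Wilson quarks as specified in the Appendix. Let $r>0$ be an even number of lattice spacings along an axis, and suppose that the potentials (4) exist, with absolutely convergent sums over time. Then*

$$V_\parallel(r)\ge0,\qquad V_\perp(r)\le0,\tag{5}$$

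*or equivalently*

$$-2V_T(r)\le V_{SS}(r)\le V_T(r).\tag{6}$$

*In particular, $V_T(r)\ge0$.*

The proof is given in the Appendix. It rests on the fact that $B_z$ is even, while $B_x$ and $B_y$ are odd, under reflection in the plane midway between the quark and the antiquark. The inequalities pass to the continuum limit, where they hold for all $r>0$.

The signs (5) are those of two magnetic dipoles, whose interaction is a known example of reflection positivity [19]. What we show is that no nonperturbative effect of the non-Abelian field can reverse them.

## III. $c\bar c$ AND $b\bar b$ SPECTRA

### A. First-order treatment

Consider a multiplet with $l\ge1$ and any radial quantum number. Let $M_J$ be the triplet masses, $M_{\rm cog}$ their average with weights $2J+1$, and $M_s$ the singlet mass. Contact terms do not contribute, and to first order

$$M_J=M_{\rm cog}+x_J\langle V_{LS}\rangle+t_J\langle V_T\rangle,\qquad \Delta M_l\equiv M_{\rm cog}-M_s=\langle V_{SS}\rangle .\tag{7}$$

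For $J=l-1,\ l,\ l+1$, the expectation values of $\mathbf L\cdot\mathbf S$ and $\frac14S_T$ are

$$x_J=-(l+1),\ \ -1,\ \ l;\qquad t_J=-\frac{l+1}{2(2l-1)},\ \ \frac12,\ \ -\frac{l}{2(2l+3)} .$$

The combination with coefficients $-(l+1),\ 2l+1,\ -l$ removes both $M_{\rm cog}$ and the spin-orbit term. Hence $\langle V_T\rangle$ equals

$$b_l=\frac{(2l-1)(2l+3)}{3l(l+1)(2l+1)}\Big[(2l+1)M_l-(l+1)M_{l-1}-l\,M_{l+1}\Big].\tag{8}$$

Averaging (6) over the radial wave function, we obtain

$$-2b_l\le\Delta M_l\le b_l .\tag{9}$$

For the P states, $b_1=\frac5{18}(3M_1-2M_0-M_2)$, and the triplet masses alone must satisfy

$$3M_1\ge2M_0+M_2 .\tag{10}$$

The three completely known multiplets are displayed in Table I, and all of them obey (9). From the masses 10513.4 and 10524.0 MeV of $\chi_{b1}(3P)$ and $\chi_{b2}(3P)$ [4], Eq. (10) predicts that the unobserved $\chi_{b0}(3P)$ lies below about 10508 MeV.

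On the other hand, $\chi_{c0}(3915)$, $\chi_{c1}(3872)$, and $\chi_{c2}(3930)$ give $b_1\simeq-42$ MeV. They cannot form a multiplet described by (7) with the potentials of QCD, whatever the shapes of those potentials. This supports earlier doubts about their assignment [20].

### B. Nonperturbative treatment

We now diagonalize (1) exactly. We assume that the spin-dependent potentials have been made nonsingular, so that $H$ is bounded below, has a discrete spectrum, and has the same form domain as $K$. We also assume that the regularization preserves (6), as it does when $V_{SS}$ and $V_T$ are multiplied by a common nonnegative cutoff function.

The Hamiltonian conserves $J$, parity, and $\mathbf S^2$, so the ${}^1P_1$, ${}^3P_0$, and ${}^3P_1$ states do not mix with other partial waves. Their radial Hamiltonians, and the ${}^3P_2$ diagonal block of the ${}^3P_2$–${}^3F_2$ system, are

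$$\begin{aligned}
h_s&=K_P-\tfrac34V_{SS},\\
h_0&=K_P+\tfrac14V_{SS}-2V_{LS}-V_T,\\
h_1&=K_P+\tfrac14V_{SS}-V_{LS}+\tfrac12V_T,\\
h_2&=K_P+\tfrac14V_{SS}+V_{LS}-\tfrac1{10}V_T,
\end{aligned}\tag{11}$$

where $K_P$ is the restriction of $K$ to $l=1$. They act on the same space of radial functions and satisfy

$$2h_1-h_0-h_s=V_\parallel,\qquad \tfrac19(h_0+3h_1+5h_2)-h_s=V_{SS}.\tag{12}$$

In the first identity, both $K_P$ and the spin-orbit potential have canceled, and what remains is exactly the combination whose sign is fixed by (5).

Let $u_1,\dots,u_N$ be the lowest $N$ orthonormal eigenfunctions of $h_1$, and let $M^{(n)}$ denote the $n$th level in each channel. By Fan's principle [21], the sum of the expectation values of $h_0$, or of $h_s$, in $N$ orthonormal states is at least the sum of its lowest $N$ eigenvalues. The first identity in (12) therefore gives

$$\sum_{n=1}^N\Big[2M_1^{(n)}-M_0^{(n)}-M_s^{(n)}\Big]\ \ge\ \sum_{n=1}^N\langle u_n|V_\parallel|u_n\rangle\ \ge\ 0 .\tag{13}$$

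For the lowest multiplet,

$$M({}^1P_1)+M({}^3P_0)\le2M({}^3P_1).\tag{14}$$

This holds for any kinetic energy, any central and spin-orbit potentials, and any strength of the spin-dependent forces. The variational step is the one commonly used for hadron mass inequalities [22]; the new input is the sign of $V_\parallel$.

Let $D=2M_1-M_0-M_s$. If $b_1$ is defined by (8) with the exact masses, then $D=\Delta M_P+2b_1$ identically, so (14) says that the lower bound in (9) is exact for the lowest multiplet.

For an upper bound, we use the singlet radial function as a trial function in the three triplet channels. This is permitted also in the presence of ${}^3F_2$ mixing. The second identity in (12) then gives the known result $\Delta M_P\le\langle V_{SS}\rangle_{{}^1P_1}$ [18,23]. Together with (6) and (14), it yields

$$-2b_1\ \le\ \Delta M_P\ \le\ \langle V_{SS}\rangle_{{}^1P_1}\ \le\ \langle V_T\rangle_{{}^1P_1}.\tag{15}$$

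Thus the spin-orbit and tensor forces can only lower $\Delta M_P$ below the hyperfine matrix element, and QCD limits how far they can lower it.

The masses also bound the hyperfine interaction from above. Since $3V_{SS}=V_\parallel+2V_\perp\le V_\parallel$, Eq. (13) with $N=1$ gives

$$\langle V_{SS}\rangle_{{}^3P_1}\le\tfrac13\Big[2M({}^3P_1)-M({}^3P_0)-M({}^1P_1)\Big].\tag{16}$$

The right side is 27.1 MeV for $c\bar c$ and 8.9 MeV for $b\bar b$. Although $\Delta M_P$ does not measure the hyperfine interaction directly [1], the observed masses therefore constrain it from both sides to all orders: from below in the ${}^1P_1$ state by (15), and from above in the ${}^3P_1$ state by (16).

## IV. CONCLUSION

It remains to discuss what (6) implies for confinement, whether it can be strengthened, and where it applies.

### A. Confining potential

At order $1/m^2$, scalar exchange produces no spin-spin or tensor force. A vector-exchange potential $v(r)$ gives

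$$V_{SS}=\frac{2}{3m^2}\Big(v''+\frac{2v'}{r}\Big),\qquad V_T=\frac1{3m^2}\Big(\frac{v'}r-v''\Big),$$

so that

$$m^2V_\parallel=\frac{2v'}{r},\qquad m^2V_\perp=\frac{(rv')'}{r}.\tag{17}$$

If a scalar-vector model is to reproduce the potentials of QCD, (5) requires $rv'$ to be nonnegative and nonincreasing. For any $r_0>0$ and $r>r_0$, it follows that

$$v(r_0)\le v(r)\le v(r_0)+r_0v'(r_0)\ln(r/r_0).\tag{18}$$

The vector part of the potential must be concave in $\ln r$. This is considerably stronger than the concavity in $r$ required of the static potential [14], and it excludes a linear rise.

The model of Ref. [1] contains one-loop terms in addition to the vector part $BAr$ of the confining potential. We expand the potentials given in its Appendix for $x=2mr\gg1$, where the functions defined there behave as $f_2\simeq E_+\simeq x^{-2}$ and $g_2\simeq(\gamma_E-\frac43)x^{-2}$. Apart from terms of relative order $(mr)^{-2}$, we find

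$$m^2r^3V_\parallel=2BAr^2+O(\ln r),\qquad m^2r^3V_\perp=BAr^2-\tfrac43\alpha_sZ(r),\tag{19}$$

where, with $\beta_0=11-\frac23n_f$,

$$Z=1+\frac{\alpha_s}{\pi}\Big[\frac{29}6-\frac{\beta_0}3+\frac{\beta_0}2\Big(\ln\mu r+\gamma_E-\frac43\Big)-3\Big(\ln mr+\gamma_E-\frac43\Big)\Big].\tag{20}$$

For $B\ne0$, the two potentials in (19) have the same sign at large $r$, whereas (5) requires opposite signs. Hence $B=0$ if this form is to hold at all large distances, as it would have to in a description of the linearly confining theory without light quarks.

The conflict also appears before the string breaks. The fitted parameters of Ref. [1] are $m=2.208$ GeV, $\mu=2.580$ GeV, $\alpha_s=0.313$, $A=0.181$ GeV$^2$, and $B=0.245$. With $n_f=3$ and $r=3.7$ GeV$^{-1}$, we have $Z=1.45$, and both terms of $m^2r^3V_\perp$ have magnitude 0.61. The model thus violates (5) beyond about 0.7 fm. If it is required to hold only up to the string-breaking distance of about 1.2 fm [24], Eq. (19) still gives $B\lesssim0.1$ for the same values of the other parameters.

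A hyperfine matrix element of a few MeV is allowed by (16). What is excluded is its derivation from a linear vector-exchange potential. Models in which the confining interaction has no magnetic part, for instance because a Pauli term cancels it [25], are not affected.

### B. Optimality

The constants in (6) cannot be improved by positivity alone. Consider the exchange of a free boson of mass $\mu_0$, which is reflection positive, and put $y=\mu_0r$. For a vector boson, we use (17) with $v\propto-e^{-y}/r$. For a neutral pseudoscalar boson, $V_\parallel=Y''$ and $V_\perp=Y'/r$ with $Y\propto e^{-y}/r$. The two cases give, respectively,

$$\frac{V_{SS}}{V_T}=-\frac{2y^2}{3+3y+y^2},\qquad \frac{V_{SS}}{V_T}=\frac{y^2}{3+3y+y^2},\tag{21}$$

and together they cover the whole interval from $-2$ to $1$. Equality holds in (14) when $V_\parallel=0$ and $h_s-h_0$ is a constant.

The known limits of QCD agree with (6). One-gluon exchange gives $V_{SS}/V_T=0$ for $r>0$. At large distances, the string results in Eqs. (55) and (56) of Ref. [12] give $V_{SS}=V_T\propto r^{-5}$ in our normalization, which saturates the upper bound. Those authors note that subleading terms in their operator mapping may alter the coefficients. According to (6), such terms can only lower the ratio.

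### C. Range of validity

The inequalities (5) are proved for the lattice theory, and the existence of its continuum limit is assumed as usual. Renormalization multiplies the three components of $\mathbf B$ by a common real factor, which enters (4) as a square and cannot change the signs. For unequal masses, $c_F^2/m^2$ is replaced by $c_F^{(1)}c_F^{(2)}/m_1m_2$, and (6) remains valid for positive matching coefficients.

The results of Sec. III are exact statements about the Hamiltonian (1). Their application to real mesons neglects spin-dependent terms of higher order in $1/m$ and the explicit coupling to open-flavor channels. The upper bound $\Delta M_P\le b_1$ in terms of masses alone has been established only in first order.

Finally, the interval (9) is much wider than the observed splitting, and we have not explained why $\Delta M_P$ is so small. Specific potentials give narrower ranges. Our result is a condition that every such potential must meet if it is to represent QCD.

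## APPENDIX: SIGNS OF THE CHROMOMAGNETIC CORRELATORS

### 1. Reflection positivity

We take an SU($N_c$) gauge field on a finite periodic lattice of unit spacing, with extent $2L$ in the $z$ direction. The reflection $\theta:z\to-z$ leaves the planes $z=0$ and $z=L$ fixed. Let $U_0$ denote the links lying in these planes, $U_+$ the other links in the region $0\le z\le L$, and $U_-$ the remaining links. For an oriented link $\ell$ and a function $F$ of the links, we define

$$(\theta U)(\ell)=U(\theta\ell),\qquad(\Theta F)(U)=F(\theta U)^* .$$

Every plaquette lies in one of the two closed halves of the lattice. The Wilson action is real and invariant under $\theta$, and therefore has the form

$$S=S_0(U_0)+S_+(U_0,U_+)+S_+(U_0,\theta U_-).\tag{A1}$$

If $F$ depends only on $U_0$ and $U_+$, the integrals over the two halves are complex conjugates of each other at fixed $U_0$. Hence, with $\mathcal Z$ the partition function,

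$$\langle F\,\Theta F\rangle=\frac1{\mathcal Z}\int dU_0\,e^{-S_0}\left|\int dU_+\,F\,e^{-S_+}\right|^2\ge0 .\tag{A2}$$

This standard property [15] holds here whether or not $F$ is gauge invariant.

In the presence of Wilson quarks, Menotti and Pelissetto [26] proved $\langle F\,\Theta F\rangle\ge0$, for reflection in a plane of sites, for all gauge-invariant $F$ supported in one half. We use their result with Wilson parameter 1, hopping parameter $0<\kappa<\frac16$ (the range in which the transfer matrix is positive [27]), and antiperiodic quark boundary conditions along $z$. In that case we use Polyakov lines below, so that only gauge-invariant functions occur.

### 2. Field insertions

Let $Q_{jk}(n)$ be the sum of the four equally oriented plaquettes in the $jk$ plane that begin and end at the site $n$. For $(i,j,k)$ cyclic, $B_i(n)$ is the traceless part of the Hermitian matrix $(Q_{jk}-Q_{jk}^\dagger)/8i$. The reflection preserves the orientation of the $xy$ plaquettes and reverses that of the $yz$ and $zx$ plaquettes. Therefore

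$$B_j(n;\theta U)=\eta_j\,B_j(\theta n;U),\qquad\eta_z=1,\quad\eta_x=\eta_y=-1 .\tag{A3}$$

Let $r=2d$ with $1\le d\le L-1$. Consider the path $\Gamma$ that starts from $z=0$ at time $-T/2$, runs out to $z=d$, follows the time direction to $T/2$, and returns to $z=0$. Let $F$ be the ordered product of the links along $\Gamma$, and let $F_j(t)$ be the same product with $B_j$ inserted at time $t$ on the line $z=d$. The plaquettes in $B_j$ reach at most to $z=d\pm1$, so these matrices depend only on $U_0$ and $U_+$.

Let $G$ and $G_j(t)$ be the corresponding products along the mirror path $\theta\Gamma$, which has the same end points. By (A3),

$$G(U)=F(\theta U),\qquad G_j(t;U)=\eta_j\,F_j(t;\theta U).\tag{A4}$$

For Polyakov lines, $F$ and $F_j(t)$ are instead the traces along the closed line at $z=d$. They are regarded as $1\times1$ matrices, and (A4) is unchanged.

The Wilson loop is

$$W=\langle{\rm tr}\,FG^\dagger\rangle=\sum_{a,b}\langle F_{ab}\,\Theta F_{ab}\rangle .$$

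It is nonnegative by (A2), and hence positive whenever the correlators are defined. Since $B_j$ is Hermitian, $G_j(t')^\dagger$ is the return half of the loop with $B_j$ inserted. The correlator at finite $T$ is thus

$$C_j(t,t')=W^{-1}\langle{\rm tr}\,F_j(t)\,G_j(t')^\dagger\rangle .\tag{A5}$$

The reflections $x\to-x$ and $y\to-y$ leave the loop fixed, and under them $B_x$, $B_y$, $B_z$ have the parities $(+,-)$, $(-,+)$, $(-,-)$. Single insertions and correlators of different components therefore vanish, so no disconnected part has to be subtracted. A rotation by $90^\circ$ about the $z$ axis gives $C_x=C_y$.

For arbitrary complex numbers $f(t)$, put $\Phi=\sum_tf(t)F_j(t)$. Equations (A2), (A4), and (A5) give

$$\eta_j\sum_{t,t'}f(t)f(t')^*\,C_j(t,t')=W^{-1}\sum_{a,b}\langle\Phi_{ab}\,\Theta\Phi_{ab}\rangle\ge0 .\tag{A6}$$

This holds at every finite $T$ and in every finite volume.

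We now choose $f(t)=e^{i\omega t}$ for $1\le t\le k$, and $f=0$ otherwise. At fixed $k$, we take the limit of infinite time extent and volume that defines (4), in which $C_j(t,t')$ becomes $C_j(t-t')$. Dividing (A6) by $k$, we obtain

$$\eta_j\sum_{|s|<k}\Big(1-\frac{|s|}k\Big)e^{i\omega s}\,C_j(s)\ge0 .$$

Since $\sum_s|C_j(s)|$ is finite, dominated convergence allows us to let $k\to\infty$, with the result

$$\eta_j\sum_{s=-\infty}^{\infty}e^{i\omega s}\,C_j(s)\ge0\qquad\text{for all real }\omega .\tag{A7}$$

At $\omega=0$, the sums for $j=z$ and $j=x$ are the lattice forms of the integrals in (4). This proves (5), and (6) follows from (3).

### 3. Finite chromomagnetic coupling

The argument is not limited to second order in the magnetic moments. In the theory without light quarks, insert $\exp(\lambda\,\boldsymbol\sigma\cdot\mathbf B)$, with any real $\lambda$, at each site of the temporal parts of $\Gamma$ and $\theta\Gamma$. The two products become matrices in color and spin,

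$$\mathcal F=\sum_\nu F^\nu\sigma_\nu,\qquad\mathcal G=\sum_\nu G^\nu\sigma_\nu,\qquad\nu=0,x,y,z,$$

where $\sigma_0=1$. Since $\sigma_z\sigma_\nu\sigma_z=\eta_\nu\sigma_\nu$ with $\eta_0=1$, Eq. (A3) gives $G^\nu(U)=\eta_\nu F^\nu(\theta U)$.

When the color and spin of the antiquark are both taken in the conjugate representations, its amplitude is the complex conjugate of $\mathcal G$. A spin state of the pair is then a $2\times2$ matrix. The singlet is $\sigma_0$, the triplet with $S_z=0$ is $\sigma_z$, and the triplets with $S_z=\pm1$ are spanned by $\sigma_x$ and $\sigma_y$. Writing $\sigma_\mu\sigma_\nu\sigma_\mu=\epsilon_{\mu\nu}\sigma_\nu$ with $\epsilon_{\mu\nu}=\pm1$, we find for the amplitudes of these states

$$w_\mu=\tfrac12\langle{\rm tr}\,\sigma_\mu\mathcal F\sigma_\mu\mathcal G^\dagger\rangle=\sum_\nu\epsilon_{\mu\nu}\,\eta_\nu\,p_\nu,\qquad p_\nu=\sum_{a,b}\langle F^\nu_{ab}\,\Theta F^\nu_{ab}\rangle\ge0 .\tag{A8}$$

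Because $\epsilon_{z\nu}=\eta_\nu$, it follows that

$$w_z\ge|w_\mu|,\qquad w_z-w_0=2(p_x+p_y)\ge0,\qquad w_z+w_0-w_x-w_y=4p_z\ge0 .\tag{A9}$$

The first relation shows that, for a static pair with a chromomagnetic coupling of any strength, no spin state lies below the triplet with $S_z=0$. At order $\lambda^2$, with $\lambda=c_F/2m$ and $T$ large, the other two combinations are $-TWV_\perp$ and $TWV_\parallel$. They reproduce (5), including the sign conventions in (4).

## REFERENCES

1. S. N. Gupta, J. M. Johnson, W. W. Repko, and C. J. Suchyta III, Phys. Rev. D **49**, 1551 (1994).
2. D. B. Lichtenberg and R. Potting, Phys. Rev. D **46**, 2150 (1992).
3. S. F. Radford and W. W. Repko, Phys. Rev. D **75**, 074031 (2007).
4. S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).
5. J. M. Escario, A. Maier, C. Peset, and A. Pineda, arXiv:2603.08846. Their splitting is defined with the opposite sign.
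6. C. Peset, A. Pineda, and J. Segovia, arXiv:1809.09124.
7. E. Eichten and F. Feinberg, Phys. Rev. D **23**, 2724 (1981).
8. A. Pineda and A. Vairo, Phys. Rev. D **63**, 054007 (2001).
9. G. S. Bali, K. Schilling, and A. Wachter, Phys. Rev. D **56**, 2566 (1997).
10. Y. Koma and M. Koma, Nucl. Phys. **B769**, 79 (2007), hep-lat/0609078.
11. M. Eichberg and M. Wagner, arXiv:2611.34836.
12. N. Brambilla, M. Groher, H. E. Martinez, and A. Vairo, arXiv:1407.7761; see also G. Pérez-Nadal and J. Soto, Phys. Rev. D **79**, 114002 (2009).
13. E. Seiler, Phys. Rev. D **18**, 482 (1978).
14. C. Bachas, Phys. Rev. D **33**, 2723 (1986).
15. K. Osterwalder and E. Seiler, Ann. Phys. (N.Y.) **110**, 440 (1978).
16. H. Dorn and V. D. Pershin, hep-th/9906073. For other Wilson-loop inequalities, see P. V. Pobylitsa, hep-th/0702123.
17. D. Gromes, Z. Phys. C **26**, 401 (1984); N. Brambilla, D. Gromes, and A. Vairo, hep-ph/0104068.
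18. J. Stubbe and A. Martin, Phys. Lett. B **271**, 208 (1991).
19. J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
20. F.-K. Guo and U.-G. Meißner, Phys. Rev. D **86**, 091501 (2012).
21. K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).
22. S. Nussinov and M. A. Lampert, Phys. Rep. **362**, 193 (2002).
23. J.-M. Richard, arXiv:1205.4326, Sec. 3.4.5.
24. J. Bulava *et al.*, Phys. Lett. B **793**, 493 (2019).
25. D. Ebert, R. N. Faustov, and V. O. Galkin, Phys. Rev. D **67**, 014027 (2003).
26. P. Menotti and A. Pelissetto, Commun. Math. Phys. **113**, 369 (1987).
27. M. Lüscher, Commun. Math. Phys. **54**, 283 (1977).

**TABLE I.** Central values of the observed P-state masses [4] and the combinations entering (9) and (13), in MeV. In first order, $\Delta M_P$ must lie between $-2b_1$ and $b_1$. To all orders, $D\ge0$ for each 1P multiplet, and the sum of the two $b\bar b$ values of $D$ is nonnegative.

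| Multiplet | $M_0$ | $M_1$ | $M_2$ | $M_s$ | $-2b_1$ | $\Delta M_P$ | $b_1$ | $D$ |
|---|---|---|---|---|---|---|---|---|
| $c\bar c$ (1P) | 3414.71 | 3510.67 | 3556.17 | 3525.37 | −81.3 | −0.1 | 40.7 | 81.3 |
| $b\bar b$ (1P) | 9859.44 | 9892.78 | 9912.21 | 9899.3 | −26.3 | 0.6 | 13.1 | 26.8 |
| $b\bar b$ (2P) | 10232.5 | 10255.46 | 10268.65 | 10259.8 | −18.2 | 0.4 | 9.1 | 18.6 |
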